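# Holonomy on generalized loop spaces: nilpotency and the exact range of the no-go theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvarez, Ferreira and Sánchez-Guillén showed that a reparametrization invariant ($r$-flat) holonomy on the space of $n$-spheres in a manifold $M$ is abelian. We find what replaces this no-go theorem when the sphere is any closed manifold $N$ and the connection is any smooth connection. The curvature is always central, and the holonomy group is nilpotent of class at most the Lusternik–Schnirelmann category of $N$. This bound is attained for every $N$ of dimension at most three and for every aspherical $N$.

The no-go theorem holds for all $M$ if and only if $N$ is a homotopy sphere. It holds for all simply connected $M$ if and only if $N$ is a homology sphere. On the component of the constant loop we determine all the commutator identities that $r$-flatness imposes. Finally, we give local zero curvature equations whose holonomy on the space of $n$-tori has class $n$.

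## 1 Introduction

Much of what is known about nonlinear field theories comes from their conservation laws. In $1+1$ dimensions, the equations of an integrable model say that an auxiliary connection is flat, and the charges are read off from its holonomy around space. Two properties of this construction are essential. The holonomy does not depend on how space is parametrized, and it can take values in a highly non-abelian group.

Alvarez, Ferreira and Sánchez-Guillén [1] proposed a way of carrying the construction to higher dimensions. An $(n+1)$-dimensional space is scanned by $n$-dimensional loops. It then becomes a path in a loop space, where one can again take the holonomy of a connection. Now the two properties compete, because a physical charge should not depend on the scanning. A connection whose holonomy has this invariance is called *$r$-flat*. The main results of [2] are that an $r$-flat connection built from an ordinary connection $A$ and a form $B$ has local curvature, and that its holonomy group is abelian.

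The second result is proved for spherical loops, by sliding two surfaces past one another. Toroidal loop spaces are also introduced in [2], but $r$-flatness is not examined there. On a torus the sliding can be obstructed, so it is natural to ask how much of the no-go theorem comes from reparametrization invariance and how much from the shape of the loop.

The purpose of this paper is to answer that question. Let $N$ be a closed connected manifold of dimension $n\ge1$, and let $\Omega^N(M)$ be the space of based maps from $N$ to a connected manifold $M$. We allow any smooth connection, on any component of $\Omega^N(M)$, with any Banach Lie group as structure group. Write $\operatorname{cat}N\le n$ for the Lusternik–Schnirelmann category, normalized so that spheres have category one.

**Theorem 1.1.**

1. *The holonomy group of an $r$-flat connection on a component of $\Omega^N(M)$ centralizes the curvature and is nilpotent of class at most $\operatorname{cat}N$.*
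2. *The largest class that occurs for a given $N$ is at least the cup length of $N$ with local coefficients. It equals $\operatorname{cat}N$ if $n\le3$ or if $\operatorname{cat}N=n$.*
3. *All these holonomy groups are abelian if and only if $N$ is a homotopy sphere. All those with $M$ simply connected are abelian if and only if $N$ is an integral homology sphere.*
4. *On the component of the constant loop, a commutator identity holds in all these groups if and only if it holds in the cogroup $\Sigma N$. The largest class there is the conilpotency of $\Sigma N$.*

For $N=S^n$, part 1 is the theorem of [2], with no ansatz for the connection and no condition on $M$ or on the component. Part 3 says that the theorem cannot be extended to any other homotopy type of loop.

Part 1 is proved in Section 2, parts 2 and 3 in Section 3, and part 4 in Section 4. Section 5 gives explicit non-abelian connections in terms of differential forms on $M$.

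## 2 Connections in loop space

### 2.1 Background

The conflict between surface independence and non-commutativity goes back to Teitelboim [3]. Baez and Schreiber [4] and Schreiber and Waldorf [5] developed non-abelian transport along open surfaces under the fake flatness condition. Abelian holonomies that are assumed invariant under thin homotopy are related to gerbes in [6, 7, 8]. Recent work on higher Lax connections [9, 10] concerns flat connections. The construction of Bak and Gustavsson [11] lets reparametrizations act on the generators of the gauge algebra, and so lies outside our hypothesis.

For a flat connection, the holonomy is a representation of the fundamental group of a mapping space, and the relevant topology is classical. On the constant component the bound by $\operatorname{cat}N$ is then G. W. Whitehead's theorem [12]. Conilpotency and its relation to cup length are due to Berstein and Ganea [13]. Non-abelian fundamental groups of spaces of tori appear in Fox [14] and Hansen [15], and recently in Kallel, Sati and Schreiber [16].

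An $r$-flat connection need not be flat, so its holonomy is not a homotopy invariant and those results do not apply to it. We show that Whitehead's covering argument can be carried out using only deformations on which the curvature vanishes, apart from central errors.

### 2.2 Curvature and holonomy

Fix $p\in N$ and $x_0\in M$, and put $N^\circ=N\setminus\{p\}$. We take $\Omega^N(M)$ to consist of the smooth maps $\gamma:N\to M$ that equal $x_0$ near $p$. It is a manifold in the sense of [17]. A tangent vector at $\gamma$ is a section of $\gamma^*TM$ with compact support in $N^\circ$. By smooth approximation, $\Omega^N(M)$ has the weak homotopy type of the space of continuous based maps. A *ball* will mean a smoothly embedded closed $n$-ball.

Let $\mathcal L$ be a component of $\Omega^N(M)$. Let $P\to\mathcal L$ be a principal $G$-bundle with connection $\mathcal A$ and curvature $\mathcal F$. For $u\in P$ over $\gamma$, the curvature $\mathcal F_u$ is a bounded skew form on $T_\gamma\mathcal L$ with values in $\mathfrak g$, and $\mathcal F_{ug}=\operatorname{Ad}(g^{-1})\mathcal F_u$.

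Fix $u_*\in P$ over $\gamma_*$. A path in $\mathcal L$ is a map $\Gamma(\sigma,\tau)$ on $N\times[0,1]$. Closed paths are taken to be independent of $\tau$ near $0$ and $1$. The lift from $u_*$ of a closed path at $\gamma_*$ ends at $u_*\operatorname{hol}(\Gamma)$, and these elements form the group $\mathrm{Hol}$. Let $Q\subset P$ be the set of points reached from $u_*$ by horizontal paths. Let $\mathfrak h\subset\mathfrak g$ be the closed span of the values of $\mathcal F$ on $Q$.

We need two standard facts. First, let $\Gamma_s$ be a family of paths with common endpoints, and let $u_s(\tau)$ be their lifts from a common point. Writing $u_s(1)=u_0(1)g(s)$, we have

$$
g^{-1}\frac{dg}{ds}=\int_0^1\mathcal F_{u_s(\tau)}(\partial_\tau\Gamma_s,\partial_s\Gamma_s)\,d\tau . \tag{2.1}
$$

Second, every three-parameter family satisfies the Bianchi identity

$$
D_t\mathcal F(\partial_r,\partial_s)+D_r\mathcal F(\partial_s,\partial_t)+D_s\mathcal F(\partial_t,\partial_r)=0 . \tag{2.2}
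$$

A path is *stationary on* $U\subset N$ if $\Gamma(\sigma,\tau)$ is independent of $\tau$ for $\sigma\in U$.

**Lemma 2.1.** *Let $U$ and $W$ be open, with $\overline W\subset U$. Suppose that a path $\Gamma$ restricts to a null-homotopic closed path in the space of maps $U\to M$, based maps if $p\in U$. Then $\Gamma$ is homotopic, with fixed endpoints, to a path that is stationary on $W$.*

Let $E(\sigma,\tau,r)$ be a smooth null-homotopy over $U$, with $E=\Gamma$ at $r=0$. Choose $\chi:N\to[0,1]$ supported in $U$ and equal to $1$ on $W$. The required homotopy is $E(\sigma,\tau,r\chi(\sigma))$ on $U$ and $\Gamma$ elsewhere. ∎

Call an open set $U$ *categorical* if its inclusion in $N$ is homotopic to the constant map $p$, with $p$ held fixed when $p\in U$. Restriction of based maps to such a set is null-homotopic, so Lemma 2.1 applies to every closed path.

By definition, $N$ is covered by $\operatorname{cat}N+1$ open sets that are contractible in $N$. They may be taken to be categorical. Remove $p$ from all of them but one. For that one, cancel the track of $p$ under the contraction by running it backwards, and use homotopy extension.

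### 2.3 Reparametrizations and locality

We say that $\mathcal A$ is *$r$-flat* if $\operatorname{hol}(\Gamma\circ\phi)=\operatorname{hol}(\Gamma)$ for every closed path $\Gamma$ at $\gamma_*$ and every $\phi$ in the flow of a vector field with compact support in $N^\circ\times(0,1)$. These are among the diffeomorphisms allowed in [2]. Flat connections are $r$-flat by (2.1). For the rest of this section $\mathcal A$ is $r$-flat.

**Lemma 2.2.** *Let $a$ be a function and $\xi$ a vector field, both compactly supported in $N^\circ$. At every point of $P$,*

$$
\mathcal F(X,d\gamma(\xi))=0,\qquad \mathcal F(aX,Y)=\mathcal F(X,aY). \tag{2.3}
$$

*Moreover, $\mathcal F(X,Y)=0$ whenever $X(\sigma)\wedge Y(\sigma)=0$ for all $\sigma$.*

Apply (2.1) to the flow of $k(\tau)(a\,\partial_\tau+\xi)$, where $k$ is an arbitrary bump function. We obtain $\mathcal F(X,aX+d\gamma(\xi))=0$, where $X=\partial_\tau\Gamma$ at any time $\tau$. Every tangent vector of $\mathcal L$ occurs in this way. Setting $a=0$ gives the first identity. Setting $\xi=0$ and polarizing $\mathcal F(X,aX)=0$ gives the second.

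Now take a partition of unity $\chi_j$ and cutoffs $b_j$ equal to $1$ on $\operatorname{supp}\chi_j$. Then

$$
\mathcal F(X,Y)=\sum_j\mathcal F(\chi_jX,b_jY). \tag{2.4}
$$

We may therefore work in a small ball, with a frame $e_\mu$ of $\gamma^*TM$. Put $\omega_{\mu\nu}(a)=\mathcal F(ae_\mu,be_\nu)$, where $b=1$ on $\operatorname{supp}a$. By (2.3), this distribution is independent of $b$ and skew in $\mu,\nu$, and

$$
\mathcal F(X,Y)=\tfrac12\sum_{\mu,\nu}\omega_{\mu\nu}(X^\mu Y^\nu-X^\nu Y^\mu). \tag{2.5}
$$

The last assertion follows. ∎

**Lemma 2.3.** *Let $u_t$ be a horizontal lift of a path $\gamma_t$, and let $X,Y$ be tangent vectors at $\gamma_0$.*

(a) *If the path is stationary on an open set containing the supports of $X$ and $Y$, then $\mathcal F_{u_t}(X,Y)$ is constant.*

(b) *If $\gamma_t=\gamma_0\circ\varphi_t$ for a compactly supported isotopy of $N^\circ$, then $\mathcal F_{u_t}(X\circ\varphi_t,Y\circ\varphi_t)$ is constant.*

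Choose a metric on $M$. For (a), use the family $\exp_{\gamma_t}(rX+sY)$. The support of $\partial_t$ is disjoint from those of $\partial_r$ and $\partial_s$. For (b), use the family $\exp_{\gamma_0}(rX+sY)\circ\varphi_t$. Here $\partial_t$ has the form $d\gamma(\xi)$ at every point of the family.

In both cases Lemma 2.2 gives $\mathcal F(\partial_t,\partial_r)=\mathcal F(\partial_t,\partial_s)=0$ identically. Then (2.2) gives $D_t\mathcal F(\partial_r,\partial_s)=0$. ∎

### 2.4 The curvature is central

**Theorem 2.4.** *The space $\mathfrak h$ is an abelian Lie algebra and is fixed pointwise by $\operatorname{Ad}(\mathrm{Hol})$. Homotopic closed paths have holonomies that differ by an element of $\exp\mathfrak h$.*

By (2.4), $\mathfrak h$ is the closed span of the values $c=\mathcal F_u(X,Y)$ with $u\in Q$ and with $X,Y$ supported inside a ball $B\subset N^\circ$.

We first show that $c$ can be reached by moving only the part of the loop near $B$. Let $\gamma_t$ be a path from $\gamma_*$ whose lift ends at $u$. Let $\chi:N\to[0,1]$ equal $1$ on $B$ and be supported inside a slightly larger ball $B^+$. Consider

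$$
\Phi_{s,t}(\sigma)=\gamma_{\chi(\sigma)s+(1-\chi(\sigma))t}(\sigma),\qquad 0\le s,t\le1 .
$$

The two velocities of this family are pointwise proportional, so the connection is flat on it. The diagonal $s=t$ is the original path. Hence $u$ is also reached by following $\zeta_s=\Phi_{s,0}$ and then $\Phi_{1,t}$. The second leg is stationary on $B$. By Lemma 2.3(a), $c$ is already the value of $\mathcal F(X,Y)$ at the end of the lift of $\zeta_s$. The path $\zeta_s$ is stationary outside $B^+$.

Now take a second value $c'=\mathcal F_{u'}(X',Y')$. An isotopy can shrink its ball and move it away from $B^+$. By Lemma 2.3(b), we may therefore assume that the two enlarged balls are disjoint. Let $\zeta'_t$ be the path just constructed for $c'$.

Form the family that equals $\zeta_s$ on the first enlarged ball, $\zeta'_t$ on the second, and $\gamma_*$ elsewhere. Its velocities have disjoint supports, so the connection is flat on it. Let $v$ be the transport of $u_*$ to the corner $(1,1)$. Using the two routes to this corner and Lemma 2.3(a), we find

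$$
\mathcal F_v(X,Y)=c,\qquad \mathcal F_v(X',Y')=c' .
$$

By the same lemma, $\mathcal F(X,Y)$ is a parallel section of the adjoint bundle over the family $\exp(rX'+sY')$. A parallel section commutes with the curvature, so $[c',c]=0$. Thus $\mathfrak h$ is abelian. By (2.1), the lifts of homotopic paths from a point of $Q$ end at points that differ by an element of $\exp\mathfrak h$.

Finally, let $g\in\mathrm{Hol}$. The points $u$ and $ug$ are joined by the lift of a closed path. A small open ball around $B$ is categorical, so Lemma 2.1 deforms this path into one that is stationary near $B$. The new lift ends at $ug\exp h$ for some $h\in\mathfrak h$. Lemma 2.3(a) gives $\operatorname{Ad}(g\exp h)^{-1}c=c$. Since $\exp h$ acts trivially on $\mathfrak h$, we conclude that $\operatorname{Ad}(g)c=c$. ∎

For $u\in Q$ the form $\mathcal F_u$ thus depends only on the underlying loop $\gamma$, and we write it $\mathcal F_\gamma$. It is a closed $\mathfrak h$-valued $2$-form on $\mathcal L$.

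*Remark 2.1.* In the radial gauge over a contractible family, (2.1) shows that $\mathcal A$ takes values in $\mathfrak h$. Hence $\mathcal A\wedge\mathcal A=0$ in this gauge. This extends the corresponding condition of [2] to arbitrary connections.

### 2.5 How non-abelian can the holonomy be?

For an open set $U\subset N$, let $K(U)\subset\mathrm{Hol}$ be the subgroup of holonomies of closed paths that are stationary on $U$. Note that $K(N)=\{1\}$. We write $[g,g']=g^{-1}g'^{-1}gg'$.

**Lemma 2.5.** *If $W$ is open and $\overline W\subset U\cup V$, then $[K(U),K(V)]\subset K(W)$.*

Let $\Gamma$ be stationary on $U$ and $\Gamma'$ stationary on $V$, with holonomies $g$ and $g'$. Let $S$ be the unit square, with coordinates $(s,t)$. Define a map $\Phi$ on $((U\cup V)\times S)\cup(N\times\partial S)$ by

$$
\Phi(\sigma,s,t)=
\begin{cases}
\Gamma(\sigma,s)&\text{if }\sigma\in V\text{ or }t\in\{0,1\},\\
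\Gamma'(\sigma,t)&\text{if }\sigma\in U\text{ or }s\in\{0,1\}.
\end{cases}
$$

Wherever both lines apply, both equal $\gamma_*(\sigma)$.

Let $z(\tau)$ run once around $\partial S$ from the origin, pausing at the corners. Choose $\chi:N\to[0,1]$ supported in $U\cup V$ and equal to $1$ on $W$. Put

$$
\Gamma_r(\sigma,\tau)=\Phi\bigl(\sigma,(1-r\chi(\sigma))\,z(\tau)\bigr).
$$

This is a smooth family of closed paths at $\gamma_*$. The path $\Gamma_0$ is the commutator path, with holonomy $[g,g']^{-1}$. The path $\Gamma_1$ is stationary on $W$.

Fix $\sigma$. If $\sigma\in U\cup V$, the map $(r,\tau)\mapsto\Gamma_r(\sigma,\tau)$ factors through a curve. Otherwise it is independent of $r$. In either case $\partial_r\Gamma_r\wedge\partial_\tau\Gamma_r=0$. By Lemma 2.2 and (2.1), $\operatorname{hol}(\Gamma_0)=\operatorname{hol}(\Gamma_1)\in K(W)$. ∎

**Theorem 2.6.** *Suppose that $N$ is covered by open sets $U_0,\dots,U_k$, on each of which every closed path at $\gamma_*$ satisfies the hypothesis of Lemma 2.1. Then $\mathrm{Hol}$ is nilpotent of class at most $k$. In particular, its class is at most $\operatorname{cat}N$.*

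Shrink the cover to open sets $W_i$ with $\overline W_i\subset U_i$, and take $g_0,\dots,g_k\in\mathrm{Hol}$. By Lemma 2.1 and Theorem 2.4, each $g_i$ is the product of an element of $K(W_i)$ and an element of $\exp\mathfrak h$. The latter commutes with $\mathrm{Hol}$, so it drops out of all commutators. We may therefore assume that $g_i\in K(W_i)$.

Apply Lemma 2.5 $k$ times, shrinking the cover slightly each time. We obtain

$$
[\cdots[[g_0,g_1],g_2],\dots,g_k]\in K(N)=\{1\}.
$$

The last assertion follows by taking a categorical cover. ∎

This completes the proof of part 1 of Theorem 1.1.

## 3 Flat connections and the range of the no-go theorem

Every homomorphism $\pi_1(\mathcal L)\to G$ is the holonomy of a flat, and hence $r$-flat, connection. The group $\pi_1(\mathcal L)$ itself occurs as a holonomy group, through its regular representation in the unitary group of a Hilbert space. In particular it is nilpotent.

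Suppose that $M$ is simply connected and has the homotopy type of a finite complex. Then $\pi_1(\mathcal L)$ has a finite filtration by subquotients of the groups $H^j(N;\pi_{j+1}M)$, so it is finitely generated. Finitely generated nilpotent groups are residually finite. In this case, any given nontrivial element is therefore detected by a flat $SU(r)$ connection, for some $r$.

### 3.1 Cup products and commutators

Let $\pi=\pi_1(N)$. The *cup length with local coefficients*, $\ell(N)$, is the largest $k$ for which there are $\pi$-modules $A_i$ and classes $u_i\in H^{j_i}(N;A_i)$, with $j_i\ge1$, such that

$$
u_1\cup\cdots\cup u_k\neq0\quad\text{in }H^{j_1+\cdots+j_k}(N;A_1\otimes\cdots\otimes A_k). \tag{3.1}
$$

**Theorem 3.1.** *If (3.1) holds, then for some manifold $M$ a component of $\Omega^N(M)$ carries a flat connection whose holonomy has class at least $k$. If the $A_i$ are trivial modules, then $M$ may be taken simply connected and the component may be taken to be that of the constant loop.*

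We realize the product as a commutator of unitriangular matrices, a device familiar from Dwyer's treatment of Massey products [18].

Let $A[S^j]$ be the reduced free topological abelian group on $S^j$ with coefficients in $A$ [19]. It is a $K(A,j)$, and it is natural in $A$. The group $H^j(N;A)$ consists of the homotopy classes of $\pi$-equivariant maps from the universal cover $\widetilde N$ to $A[S^j]$. The associative bilinear pairings

$$
A[S^i]\times A'[S^j]\to(A\otimes A')[S^{i+j}]
$$

induce the cup product, up to sign.

Let $\mathcal G$ be the group of upper unitriangular matrices $(x_{ab})_{0\le a<b\le k}$ with

$$
x_{ab}\in(A_{a+1}\otimes\cdots\otimes A_b)[S^{\,j_{a+1}+\cdots+j_b}].
$$

It is a connected topological group on which $\pi$ acts by automorphisms. Represent $u_i$ by an equivariant map $x_i$ that vanishes over $p$, and place it in the entry $(i-1,i)$. The maps $g_i=1+x_i:\widetilde N\to\mathcal G$ satisfy

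$$
[\cdots[g_1,g_2],\dots,g_k]=1+x_1x_2\cdots x_k .
$$

The corner entry of this commutator represents (3.1). The commutator is therefore not equivariantly null-homotopic.

Form the bundle $Y=\widetilde N\times_\pi B\mathcal G$ over $N$, and let $\gamma_*$ be its base point section. Since $\Omega B\mathcal G\simeq\mathcal G$, the fundamental group of its space of based sections is the group of homotopy classes of based equivariant maps $\widetilde N\to\mathcal G$.

That space of sections is the fibre of $\mathrm{Map}_*(N,Y)\to\mathrm{Map}_*(N,N)$ over the identity. Composition with $\gamma_*$ is a section of this fibration. Hence the fundamental group of the fibre injects into $\pi_1(\mathrm{Map}_*(N,Y),\gamma_*)$, and the commutator remains nontrivial there.

Replace $Y$ by a CW model. The images of the $k$ closed paths lie in a finite connected subcomplex, where their commutator is still nontrivial. Let $M$ be an open regular neighbourhood, in Euclidean space, of a polyhedron with the homotopy type of that subcomplex.

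For trivial modules, use $Y=B\mathcal G$ and the constant map instead. This space has a CW model with trivial $1$-skeleton, so the subcomplex is simply connected. ∎

### 3.2 When does the no-go theorem hold?

The following use of Poincaré duality with local coefficients is standard; compare [20].

**Lemma 3.2.** *If $N$ is not a homotopy sphere, then $\ell(N)\ge2$. If $N$ is not an integral homology sphere, then a nonzero product of two classes of positive degree exists with trivial coefficients.*

In both cases $n\ge2$. Suppose that $0\ne z\in H_j(N;A)$ for some $0<j<n$. Write $z=v\cap[N]$, with $v\in H^{n-j}(N;A\otimes\mathbb Z^w)$ and $\mathbb Z^w$ the orientation module. Since $\mathbb Q/\mathbb Z$ is injective,

$$
H^j(N;\operatorname{Hom}(A,\mathbb Q/\mathbb Z))=\operatorname{Hom}(H_j(N;A),\mathbb Q/\mathbb Z).
$$

Some class $u$ in this group pairs nontrivially with $z$, and then $u\cup v\ne0$. It remains to find $z$.

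- If $N$ is non-orientable, take $j=1$ and $A=\mathbb Z/2$.
- If $N$ is orientable and is not a homology sphere, take $A=\mathbb Z$ and a suitable $j$.
- If $N$ is a homology sphere but not a homotopy sphere, then $\pi$ has a nontrivial cyclic subgroup $C$. Shapiro's lemma gives $H_1(N;\mathbb Z[\pi/C])=C\neq0$.

In the first two cases all the modules involved are trivial. ∎

**Theorem 3.3.** *Every $r$-flat connection on every component of $\Omega^N(M)$ has abelian holonomy*

(a) *for all $M$, if and only if $N$ is a homotopy sphere;*

(b) *for all simply connected $M$, if and only if $N$ is an integral homology sphere.*

Necessity follows from Lemma 3.2 and Theorem 3.1. A homotopy sphere has category one, so sufficiency in (a) follows from Theorem 2.6.

For (b), cover the homology sphere by an open ball $U_0$ around $p$ and the complement $U_1$ of a smaller closed ball. The first set is categorical and the second is acyclic. To contract a closed path over $U_1$, we must extend a map $U_1\times S^1\to M$ to $U_1\times D^2$. The obstructions lie in $H^{j-1}(U_1;\pi_jM)$ for $j\ge 2$, and these groups vanish. Theorem 2.6 therefore applies with $k=1$. ∎

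**Corollary 3.4.** *If $n\le3$ or $\operatorname{cat}N=n$, the largest nilpotency class of an $r$-flat holonomy group is exactly $\operatorname{cat}N$.*

By Theorems 2.6 and 3.1, the largest class lies between $\ell(N)$ and $\operatorname{cat}N$. If $\operatorname{cat}N=1$, the top class gives $\ell(N)\ge1$. If $\operatorname{cat}N=2$, Lemma 3.2 gives $\ell(N)\ge2$.

The Berstein–Schwarz theorem (see [21]) states that an $n$-dimensional complex has category $n$ if and only if $\mathfrak b^n\ne0$. Here $\mathfrak b$ is the canonical class of degree one with coefficients in the augmentation ideal of $\mathbb Z\pi$. Thus $\operatorname{cat}N=n$ implies $\ell(N)=n$. These cases include all $N$ with $n\le3$. ∎

Parts 2 and 3 of Theorem 1.1 are now proved.

*Remark 3.1.* Aspherical manifolds have category $n$, so they all attain class $n$. Every closed surface other than the sphere attains class two. The Poincaré homology sphere has category three [20]. It attains class three for a suitable $M$, although its holonomy is abelian for every simply connected $M$.

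## 4 The identities imposed by $r$-flatness

Cup length and category can differ. We now obtain an exact answer for every $N$ on the component of the constant loop, where the theorem of [2] is proved. That component is unchanged when $M$ is replaced by its universal cover, so in this section $M$ is simply connected.

### 4.1 The local form of the curvature

For oriented $N$ and a form $\beta$ of degree $n+k$ on $M$, put

$$
\Bigl(\int_N\beta\Bigr)_{\!\gamma}(X_1,\dots,X_k)=\int_N\beta(X_1,\dots,X_k,\partial_1\gamma,\dots,\partial_n\gamma)\,d^n\sigma .
$$

This operation commutes with the exterior derivative. It is injective for $k\ge1$, since $X_1$ can be concentrated near a point at which the other data are arbitrary. For abelian holonomies that are assumed thin invariant, results like the next lemma are known [5, 6, 8].

**Lemma 4.1.** *Let $\mathcal A$ be $r$-flat. If $N$ is oriented, then $\mathcal F=\int_NH$ for a closed $\mathfrak h$-valued $(n+2)$-form $H$ on $M$. If $N$ is non-orientable, then $\mathcal F=0$.*

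The proof has three steps.

*Localization.* Suppose that $\gamma$ and $\gamma'$ agree near a ball $B\subset N^\circ$. A path joining them restricts to a closed path of maps from a slightly larger ball to $M$. This closed path is null-homotopic because $M$ is simply connected. By Lemmas 2.1 and 2.3(a), $\mathcal F_\gamma=\mathcal F_{\gamma'}$ on sections supported inside $B$.

Let $f:\mathbb R^n\to M$ be smooth, with compactly supported sections $X,Y$ of $f^*TM$. Embed a large ball of $\mathbb R^n$ in $N^\circ$, preserving orientation if $N$ is oriented. Cutting off a homotopy from $\gamma_*$ gives a loop $\gamma\in\mathcal L$ that equals $f$ on a slightly smaller ball containing the supports. The construction can be done smoothly in parameters. Define $\mathcal F_f(X,Y)=\mathcal F_\gamma(X,Y)$.

By the previous paragraph, this does not depend on $\gamma$. By the disc theorem [22], two embeddings of the ball differ by a compactly supported isotopy of $N^\circ$, provided that they have the same orientation when $N$ is orientable. By Lemma 2.3(b), the definition does not depend on the embedding either. Consequently

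$$
\mathcal F_{f\circ L}(X\circ L,Y\circ L)=\mathcal F_f(X,Y) \tag{4.1}
$$

for affine maps $L$ with $\det L>0$. If $N$ is non-orientable, (4.1) holds for all invertible affine $L$.

*Smoothness.* Let $f$ take values in a chart $\mathbb R^m$ of $M$. Write $\omega_f$ for one of the distributions $\omega_{\mu\nu}$ of (2.5), in the coordinate frame. Choose a test function $\psi$ with $\int\psi=1$, and set

$$
G(\sigma,\epsilon)=\omega_{f(\sigma+\epsilon\,\cdot)}(\psi).
$$

This function is smooth for all real $\epsilon$, including $\epsilon=0$. For $\epsilon>0$, (4.1) gives $G(\sigma,\epsilon)=\omega_f\bigl(\psi((\cdot-\sigma)/\epsilon)\bigr)$. Thus $\epsilon^{-n}G$ is a mollification of $\omega_f$, and it converges to $\omega_f$ as $\epsilon\downarrow0$.

It follows that the Taylor coefficients of $G$ in $\epsilon$ of order less than $n$ vanish, and that $\omega_f$ is the smooth function given by the coefficient of $\epsilon^n$. By the chain rule, this coefficient is a polynomial $R_{\mu\nu}$ in the derivatives $\partial^\alpha f(\sigma)$, $1\le|\alpha|\le n$. Its coefficients are smooth functions of $f(\sigma)$.

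*Tensor form.* For linear $L$ with $\det L>0$, (4.1) gives, at the origin,

$$
R_{\mu\nu}(f\circ L)=\det L\;R_{\mu\nu}(f).
$$

Both sides are polynomial in $L$, so the identity holds for all $L$. In the non-orientable case, (4.1) also gives the same identity with $|\det L|$ in place of $\det L$. A reflection then shows that $R_{\mu\nu}=0$, and so $\mathcal F=0$.

In the oriented case, diagonal $L$ show that each direction is differentiated exactly once in every monomial. Permutation matrices show that $R_{\mu\nu}$ is totally skew in the directions. A monomial containing a higher derivative is fixed by a transposition, so it cannot survive antisymmetrization. Hence

$$
R_{\mu\nu}=H_{\mu\nu\lambda_1\cdots\lambda_n}(f)\,\partial_1f^{\lambda_1}\cdots\partial_nf^{\lambda_n},
$$

with $H$ skew in $\mu,\nu$ and skew in the $\lambda$'s. The first identity in (2.3) gives $R_{\mu\nu}\,\partial_1f^\nu=0$. So $H$ is also skew in $\nu,\lambda_1$, and it is an $(n+2)$-form.

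This form is determined by $\mathcal F$, so its expressions in different charts agree. By (2.4), $\mathcal F=\int_NH$. Since $\mathcal F$ is closed, $\int_NdH=0$, and therefore $dH=0$. ∎

### 4.2 The universal holonomy group

For any based space $Y$, the fundamental group of the constant component of $\mathrm{Map}_*(N,Y)$ is $[\Sigma N,Y]$. Let $\iota_1,\dots,\iota_k$ be the inclusions of $\Sigma N$ in a wedge of $k$ copies. A word $w$ in $k$ letters is an *identity of $\Sigma N$* if

$$
w(\iota_1,\dots,\iota_k)=1\quad\text{in }[\Sigma N,\textstyle\bigvee_k\Sigma N].
$$

By naturality, $w=1$ then holds in every group $[\Sigma N,Y]$. The *conilpotency* of $\Sigma N$ is the least $k$ for which the iterated commutator of $k+1$ letters is an identity [13].

**Theorem 4.2.** *Let $w$ lie in the commutator subgroup of a free group. Then $w=1$ holds in the holonomy group of every $r$-flat connection on the constant component of $\Omega^N(M)$, for every $M$, if and only if $w$ is an identity of $\Sigma N$. Otherwise it already fails for some flat $SU(r)$ connection.*

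Suppose first that $w$ is not an identity. Take $M$ with the homotopy type of $\bigvee_k\Sigma N$, which is simply connected. The flat connections described at the start of Section 3 detect $w(\iota_1,\dots,\iota_k)$.

Now suppose that $w$ is an identity. Let $\Gamma_1,\dots,\Gamma_k$ be closed paths at the constant loop, and let $\Gamma=w(\Gamma_1,\dots,\Gamma_k)$. This path is null-homotopic, so there is nothing more to prove if $\mathcal F=0$. By Lemma 4.1, we may assume that $N$ is oriented, $\mathcal F=\int_NH$, and $m=\dim M\ge n+2$.

Triangulate $M$. Each $\Gamma_i$ is a smooth map from a manifold of dimension $n+1$, and $(n+1)+(m-n-2)<m$. By transversality, after a small isotopy of the triangulation, all their images miss the $(m-n-2)$-skeleton.

Let $Y$ be the complement of this skeleton. It deformation retracts onto the dual $(n+1)$-skeleton. Hence $H=dB$ on $Y$ for some $\mathfrak h$-valued form $B$. On $\Omega^N(Y)$ the curvature is therefore the exterior derivative of the $1$-form $\mathcal B=\int_NB$.

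Since $w$ is an identity, $\Gamma$ is null-homotopic *within* $\Omega^N(Y)$. Equation (2.1) and Stokes' theorem give

$$
\operatorname{hol}(\Gamma)=\exp\Bigl(-\int_\Gamma\mathcal B\Bigr).
$$

Each letter has exponent sum zero in $w$, so the integral vanishes. ∎

Taking $w$ to be an iterated commutator completes the proof of Theorem 1.1.

## 5 Local zero curvature conditions with non-abelian holonomy

The sufficient local conditions of [2] require the forms $B^{(k)}$ to be closed after parallel transport and to commute with one another. We now show how to keep their products. The ingredients are flat graded superconnections [23] and the perturbation lemma [24], both standard. Homotopy transfer is applied to higher Lax connections, along a different direction, in [10].

### 5.1 The connection

Let $V$ be a finite dimensional graded vector space. For $k\ge2$, let $B^{(k)}$ be a $k$-form on $M$ with values in the endomorphisms of $V$ of degree $1-k$. Put $\mathbf B=\sum_kB^{(k)}$, and use Koszul signs in all products. We impose

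$$
d\mathbf B+\mathbf B^2=0, \tag{5.1}
$$

that is, $dB^{(2)}=0$, $dB^{(3)}+B^{(2)}B^{(2)}=0$, and so on.

Choose a metric on $N$. Let $\mathcal H$ be the space of harmonic forms, with inclusion $\iota$ and orthogonal projection $\Pi$. Let $h$ be $d^*$ times the Green operator, so that

$$
1-\iota\Pi=dh+hd,\qquad h^2=0,\qquad h\iota=0,\qquad \Pi h=0 .
$$

Let $\mathbf b$ be multiplication by the pullback of $\mathbf B$ under the evaluation map $\mathcal L\times N\to M$. Define a form on $\mathcal L$, with values in $\operatorname{End}(\mathcal H\otimes V)$, by

$$
\mathbf C=\sum_{j\ge0}(-1)^j\,\Pi\,\mathbf b\,(h\mathbf b)^j\,\iota=\mathbf C_0+\mathcal A+\mathbf C_2+\cdots . \tag{5.2}
$$

The terms on the right are sorted by form degree on $\mathcal L$. The sum is finite because $\mathbf b$ lowers the degree in $V$.

**Theorem 5.1.** *On the constant component, $\mathcal A$ is a flat connection. In particular it is $r$-flat.*

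Work over a finite dimensional family of loops, with exterior derivative $\delta$. By (5.1), $(d_N+t)^2=0$ for $t=\delta+\mathbf b$. The operator $ht$ is nilpotent. The perturbation lemma then says that $\sum_j(-1)^j\Pi\,t(ht)^j\iota$ squares to zero.

Since $\delta$ anticommutes with $h$, the identities $h^2=0$, $h\iota=0$ and $\Pi h=0$ remove $\delta$ from every term with $j>0$. Thus $(\delta+\mathbf C)^2=0$. In degrees one and two this reads

$$
\delta\mathbf C_0+[\mathcal A,\mathbf C_0]=0,\qquad
\delta\mathcal A+\mathcal A\wedge\mathcal A+[\mathbf C_0,\mathbf C_2]=0 .
$$

The first equation says that $\mathbf C_0$ is parallel. It vanishes at the constant loop, so it vanishes on the whole component. The second equation is then the flatness of $\mathcal A$. ∎

### 5.2 Example: toroidal loops

Let $N=T^n$ be the flat torus, with normalized harmonic $1$-forms $\eta_i=d\sigma^i/2\pi$. Let $M$ be $\mathbb R^3$ with $n$ points $q_1,\dots,q_n$ removed. Let $\alpha_i$ be the closed $2$-form of a unit monopole at $q_i$.

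Let $V$ have basis $v_0,\dots,v_n$, with $v_i$ of degree $-i$. Let $T_i$ send $v_{i-1}$ to $v_i$ and annihilate the other basis vectors. Then $\mathbf B=\sum_i\alpha_iT_i$ satisfies (5.1), since there are no nonzero $4$-forms on $M$.

Let $\Gamma_i$ be a closed path that depends only on $(\sigma^i,\tau)$ and wraps once around $q_i$, but not around the other points. Integrating $\Gamma_i^*\alpha_j$ over $\tau$ gives a closed $1$-form on $T^n$ in the class $\pm\delta_{ij}\eta_i$.

Let $\mathfrak n_r$ denote the operators that lower the degree in $V$ by at least $r$. Modulo $\mathfrak n_2$, only the term $j=0$ of (5.2) contributes, and

$$
\operatorname{hol}(\Gamma_i)\equiv1\pm\eta_iT_i\pmod{\mathfrak n_2}.
$$

Since $\mathfrak n_{n+1}=0$, the group commutator of these $n$ holonomies is one plus the iterated bracket of their leading terms. The only ordering of $T_1,\dots,T_n$ with nonzero product is $T_n\cdots T_1$. Therefore

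$$
[\cdots[\operatorname{hol}\Gamma_1,\operatorname{hol}\Gamma_2],\dots,\operatorname{hol}\Gamma_n]
=1\pm\eta_1\cdots\eta_n\,T_n\cdots T_1\ne1 .
$$

The holonomy is reparametrization invariant and has class exactly $n=\operatorname{cat}T^n$, even though $M$ is simply connected. For $n=2$, the two holonomies generate an integer Heisenberg group.

## 6 Conclusions and outlook

The no-go theorem of [2] combines two facts, which we have separated. The first is that reparametrization invariance makes the curvature central, and this holds for every loop space and every connection. The second is that closed paths can be slid past one another, and this holds for all targets only when the loop is a homotopy sphere. For other loops, commutators of holonomies can be nontrivial. They depend only on the homotopy classes of the paths, and they vanish after at most $\operatorname{cat}N$ steps.

Several questions remain. Away from the constant component, we have determined the largest class only when $\ell(N)=\operatorname{cat}N$. We have not studied the Poisson brackets of the charges defined by these holonomies. It would also be interesting to find field theories whose equations of motion take the form (5.1) with a spectral parameter. By Theorem 2.6, the holonomy of such a theory would still be nilpotent, but on a toroidal space it need not be abelian.
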